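\documentclass[11pt]{article}
\usepackage{natbib,enumerate,amsmath,amsthm,amssymb,fullpage}
\bibpunct[, ]{(}{)}{,}{a}{,}{,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\rl}{\sqrt{\lambda}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Optimality Gap of Square-root Staffing in $GI/GI/s$ Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Square-root staffing is known to have a vanishing optimality gap for the sum of linear waiting and capacity costs in the $M/M/s$ queue. We prove that the gap also vanishes in the $GI/GI/s$ queue. The interarrival times may have any non-degenerate distribution with an exponential moment. The service times need only a finite moment of some order greater than one, and without such a moment every staffing level has infinite cost. The gap is always $o(\lambda^{-1/4})$, where $\lambda$ is the arrival rate, and for light-tailed service times it is $\OO(\lambda^{-1/2})$ up to logarithmic factors. Further, a staffing level is $o(1)$-optimal if and only if it lies within $o(\lambda^{1/4})$ of the square-root prescription.
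\end{abstract}

\section{Introduction}
\paragraph{Background.}
Consider choosing the number of servers in a first-come-first-served queue with arrival rate $\lambda$, where time is measured in mean service times. Each waiting customer costs $h>0$ per unit time and each server costs $c>0$. The problem is
\begin{equation}\label{eq:opt}
\Pi_\lambda^\star=\min_{s\in\mathbb{Z}_+}\Pi_\lambda(s),\qquad \Pi_\lambda(s):=h\,\E Q_\lambda(s)+cs,
\end{equation}
where $Q_\lambda(s)$ is the steady-state number of waiting customers. For the $M/M/s$ queue, \cite{HW} show that $\E Q_\lambda(\lambda+\sigma\rl)/\rl$ has a limit $q(\sigma)$. This leads to the prescription of \cite{BMR},
\begin{equation}\label{eq:srs}
\bar s_\lambda=\lambda+\sigma^\star\rl,\qquad\text{where $\sigma^\star$ minimizes }\hat\pi(\sigma):=hq(\sigma)+c\sigma .
\end{equation}
\cite{JVZ} expand the Erlang C formula and obtain an $\OO(1)$ optimality gap. \citet[Theorem~1]{R} proves that any staffing level $\bar s_\lambda+o(\lambda^{1/4})$ is $o(1)$-optimal, and notes that the same expansion gives a gap of $\OO(\lambda^{-1/2})$ at $\bar s_\lambda$. That paper also treats $M/M/s+M$ queues, and \cite{SBJV} obtain gaps of all orders for birth--death systems with admission control.

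These results assume exponential service times and rest on explicit formulas. Such formulas exist in a few other cases, such as $M/D/s$ \citep{JVZ08}, but much less is known in general. For $M/Ph/s+M$ queues the diffusion approximation is $\OO(1)$-accurate \citep{BD}, as it is for the Markovian systems of \cite{Gu}. By itself, this yields only an $\OO(1)$ gap. For $GI/GI/s$ queues, \cite{Reed} identifies the limit on finite time intervals. The scaled steady-state queue-length is tight when service times have $2+\epsilon$ moments \citep{GG}, or even $1+\epsilon$ moments \citep{GL}. It converges for lattice service times with finite support \citep{GM}, and for smooth service distributions with $3+\epsilon$ moments \citep{AR}. These limit theorems give no rate, and so cannot give a gap better than $o(\rl)$.

\paragraph{Main result of the paper.}
We prove that square-root staffing is $o(1)$-optimal in the $GI/GI/s$ queue. If the service time has a finite moment of order $r>1$, then
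\[
\Pi_\lambda(\lceil\bar s_\lambda\rceil)-\Pi_\lambda^\star=\OO\big(\lambda^{-\frac{r}{2r+2}}\log^C\lambda\big)
\]
for a constant $C$. The service distribution may have atoms, a singular part or infinite variance. For bounded, phase-type, gamma or Weibull service times, among others, the gap is $\OO(\lambda^{-1/2}\log^C\lambda)$ and the prescription is within $\log^C\lambda$ servers of the optimum. In all cases, $\bar s_\lambda+\eta_\lambda$ is $o(1)$-optimal exactly when $\eta_\lambda=o(\lambda^{1/4})$. Theorem~1 of \cite{R} is the ``if'' part of this statement for $M/M/s$.

We do not expand $\E Q_\lambda$. Instead, we estimate the value of one more server. The queue-length is a convex function of an input process, and an extra server changes this input in two ways. It lowers the input by one, and it slightly advances many service completions. The two changes are of the same size at any given time, but the second oscillates rapidly and averages out. Resampling an interarrival time has the same structure. This lets us express the value of a server as a covariance between the queue-length and the arrivals, which can be approximated accurately.

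\paragraph{Other results.}
We show that the approximation $\rl\,q(\sigma)$ to the expected queue-length is itself accurate up to $\OO(\log^C\lambda)$. This also locates the staffing level that meets a target for the mean wait. Finally, we show that our moment condition on service times is necessary for \eqref{eq:opt} to have a finite value.

\section{Asymptotic exactness under general service times}
\subsection{The result}
Arrivals form a stationary renewal process with interarrival times distributed as $u/\lambda$. Here $u>0$ has mean one and variance $c_a^2>0$, and $\E e^{\epsilon u}<\infty$ for some $\epsilon>0$. Service times are independent of the arrivals and are i.i.d.\ copies of $v>0$, which has distribution $F$, mean one, and
\begin{equation}\label{eq:mom}
\E v^r<\infty\quad\text{for some }r>1 .
\end{equation}
The laws of $u$ and $v$ do not depend on $\lambda$. The steady state is the stationary system obtained by starting empty in the remote past.

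Write $g(t)=\PP(0\le t<v)$ and $F*f(t)=\int f(t-x)\,dF(x)$. For a function $y$ on $\mathbb{R}$, let $\Psi(y)$ be the smallest solution of
\begin{equation}\label{eq:fix}
Q=(y+F*Q)^+,
\end{equation}
that is, the increasing limit of the iterates started from $Q=0$. This is the whole-line version of the map of \cite{Reed}. It is monotone, convex and positively homogeneous in $y$. Let $Z$ be the continuous centered stationary Gaussian process with covariance
\[
R(t)=\int_0^\infty g(x+|t|)\big(F(x)+c_a^2g(x)\big)\,dx,\qquad\text{and put}\qquad q(\sigma)=\E\,\Psi(Z-\sigma)(0).
\]
We define $\hat\pi$ and $\bar s_\lambda$ by \eqref{eq:srs} with this $q$. The letter $C$ denotes positive constants that do not depend on $\lambda$ and may change from line to line.

\begin{lemma}\label{lem:q}
The function $q$ is finite, strictly convex and continuously differentiable on $(0,\infty)$, with $q'<0$. The function $\hat\pi$ has a unique minimizer $\sigma^\star$, and $1/C\le\hat\pi'(\sigma)/(\sigma-\sigma^\star)\le C$ for $\sigma\ne\sigma^\star$ near $\sigma^\star$.
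\end{lemma}

For a sufficiently large constant $C$, define
\[
b_\lambda=\begin{cases}\log^C\lambda&\text{if }\E\exp(v^\gamma)<\infty\text{ for some }\gamma>0,\\
\lambda^{1/(4r+4)}\log^C\lambda&\text{otherwise.}\end{cases}
\]
The next two estimates hold uniformly over integers $s=\lambda+\sigma\rl$ with $\sigma$ in a compact subset of $(0,\infty)$.

\begin{proposition}\label{prop:level}
$\E Q_\lambda(s)=\rl\,q(\sigma)+\OO(\log^C\lambda)$.
\end{proposition}

\begin{proposition}\label{prop:marg}
$\E Q_\lambda(s+1)-\E Q_\lambda(s)=q'(\sigma)+\OO(b_\lambda/\rl)$.
\end{proposition}

Proposition~\ref{prop:level} shows in particular that $q$ is the Halfin--Whitt limit in the $M/M/s$ case. We first derive the main theorem from these estimates and then prove them in Section~\ref{sec:drivers}.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for large $\lambda$, every minimizer $s_\lambda^\star$ of \eqref{eq:opt} satisfies $|s_\lambda^\star-\bar s_\lambda|\le Cb_\lambda$, and every integer $s=\bar s_\lambda+\eta$ with $|\eta|\le\rl/C$ satisfies
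\begin{equation}\label{eq:main}
\frac{\eta^2/C-Cb_\lambda^2}{\rl}\le\Pi_\lambda(s)-\Pi_\lambda^\star\le\frac{C(\eta^2+b_\lambda^2)}{\rl}.
\end{equation}
Integer staffing levels $\bar s_\lambda+\eta_\lambda$ are $o(1)$-optimal if and only if $\eta_\lambda=o(\lambda^{1/4})$.
\end{theorem}

\begin{proof}
Let $s_0=\lceil\bar s_\lambda\rceil$, so that $\Pi_\lambda(s_0)=c\lambda+\rl\,\hat\pi(\sigma^\star)+o(\rl)$. Because $\hat\pi$ decreases strictly on $(0,\sigma^\star)$, we can choose $0<\sigma_0<\sigma^\star<\sigma_1$ such that $hq(\sigma_0)$ and $c\sigma_1$ both exceed $\hat\pi(\sigma^\star)$.

Write $s=\lambda+\sigma\rl$. If $\sigma<0$, the cost is infinite. If $0\le\sigma\le\sigma_0$, it is at least $c\lambda+\rl\,hq(\sigma_0)+o(\rl)$, because $\E Q_\lambda$ is non-increasing in $s$. If $\sigma\ge\sigma_1$, it is at least $c\lambda+c\sigma_1\rl$. On $[\sigma_0,\sigma_1]$ we use Proposition~\ref{prop:level}. Thus, for each $\epsilon>0$ and large $\lambda$,
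\begin{equation}\label{eq:far}
\Pi_\lambda(s)-\Pi_\lambda(s_0)\ge\rl/C_\epsilon\quad\text{whenever }|\sigma-\sigma^\star|\ge\epsilon .
\end{equation}

Fix a small $\epsilon$. For $|\sigma-\sigma^\star|\le\epsilon$, Proposition~\ref{prop:marg} gives $\Pi_\lambda(s+1)-\Pi_\lambda(s)=\hat\pi'(\sigma)+\OO(b_\lambda/\rl)$. We sum between $s_0$ and $s=\bar s_\lambda+\eta$ and use Lemma~\ref{lem:q}. The errors add up to $\OO(b_\lambda(|\eta|+1)/\rl)$, and hence
\[
\eta^2/C-Cb_\lambda^2\le\rl\,\big(\Pi_\lambda(s)-\Pi_\lambda(s_0)\big)\le C(\eta^2+b_\lambda^2).
\]
By \eqref{eq:far} this applies to $s_\lambda^\star$, for which the middle term is non-positive. Therefore $|s_\lambda^\star-\bar s_\lambda|\le Cb_\lambda$ and $\Pi_\lambda(s_0)-\Pi_\lambda^\star\le Cb_\lambda^2/\rl$, and \eqref{eq:main} follows. The last assertion follows from \eqref{eq:main}, \eqref{eq:far} and $b_\lambda=o(\lambda^{1/8})$.
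\end{proof}

\subsection{What drives the asymptotic performance}\label{sec:drivers}
The main tool is Lemma~\ref{lem:lin}, which says that oscillating changes of the input average out. The other lemmas are proved in the Appendix.

\subsubsection{Notation and the input process}
From now on $\sigma\in[\sigma_0,\sigma_1]\subset(0,\infty)$ and $\lambda$ is large. For a process $Y$, let $\|Y\|_p=\sup_t(\E|Y(t)|^p)^{1/p}$ and $\av{Y}=\int_0^1Y(t)\,dt$. Identities between processes hold almost surely at each fixed time. We write $a\lesssim b$ if $a\le b\log^C\lambda$. For a variable or process $Y$, we write $Y=\Ot(a)$ if $\|Y\|_p\lesssim a$ whenever $p$ is a fixed power of $\log\lambda$. The constant may depend on this power, but is uniform in parameters such as $s$, interval lengths and customer indices.

These bounds multiply, and $Y=\Ot(a)$ implies $\PP(|Y|>a\log^C\lambda)\le\lambda^{-20}$ for some $C$. Consequently,
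\begin{equation}\label{eq:weight}
\E|YY'|\lesssim a\,(\E|Y'|+\lambda^{-2})\qquad\text{if }Y=\Ot(a)\text{ and }Y'=\Ot(\lambda).
\end{equation}

Customer $i\in\mathbb{Z}$ arrives at $a_i$, enters service at $e_i$ and has service time $v_i$. Let $A(t)=\max\{i:a_i\le t\}$ and $K(t)=\max\{i:e_i\le t\}$, so that the queue-length is $Q=A-K$. Put $\hat A(t)=A(t)-\lambda t$. We use the strong approximation for renewal processes of \cite{CHS}. For any $t_0$ and $L\ge1/\lambda$, it provides a standard Brownian motion $B$, independent of the arrivals up to $t_0$, such that for all $z>0$,
\begin{equation}\label{eq:kmt}
\PP\Big(\sup_{0\le x\le L}\big|\hat A(t_0+x)-\hat A(t_0)-c_a\rl B(x)\big|>C\log(2\lambda L)+z\Big)\le Ce^{-z/C}.
\end{equation}
(Their theorem is for ordinary renewal processes. The wait for the first arrival after $t_0$, multiplied by $\lambda$, has an exponential tail, and on that interval we use an independent Brownian motion.) In particular,
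\begin{equation}\label{eq:arr}
\Big\|\sup_{0\le x\le\ell}|\hat A(t+x)-\hat A(t)|\Big\|_p\le Cp\sqrt{\lambda\ell},\qquad p\ge1,\ \ell\ge1/\lambda .
\end{equation}

Let $\xi_i(x)=F(x)-\1\{v_i\le x\}$. Then
\[
\1\{a_i\le t<e_i+v_i\}=g(t-a_i)+\xi_i(t-e_i)+\big[F(t-a_i)-F(t-e_i)\big].
\]
Summing over $i$ gives the decomposition of \cite{Reed}: the number in system minus $s$ equals $y+F*Q$, where the \emph{input} $y$ is
\begin{equation}\label{eq:input}
y=\Lambda+M_e-s,\qquad\Lambda=A-F*A,\qquad M_e(t)=\sum_i\xi_i(t-e_i).
\end{equation}
Thus $Q$ solves \eqref{eq:fix}.

We will use other sequences in place of $e$. Call a non-decreasing sequence \emph{admissible} if it has two properties. First, its $i$th term is determined by $(v_j)_{j<i}$ and by auxiliary data independent of all service times. Second, its number of terms in any unit interval has $L^p$ norm at most $Cp\lambda$ for all $p\ge1$. One example is the sequence $\tilde e$ obtained by replacing the arrival times in each $(j,j+1]$, $j\in\mathbb{Z}$, by as many independent uniform points of that interval, listed in order. Set
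\[
\tilde y=\Lambda+M_{\tilde e}-s,\qquad y^\circ=\rl\,(Z-\sigma).
\]

Equation \eqref{eq:fix} is the Bellman equation of an optimal stopping problem. Let $S_0=0,S_1,\dots$ be a random walk with step distribution $F$, independent of everything else, and let $\E_S$ average over this walk only. For any input $y$, define
\begin{gather*}
X_y=y+F*\Psi(y),\qquad\tau_y(t)=\min\{k\ge0:X_y(t-S_k)\le0\},\\
D_yz(t)=\sum_{k\ge0}\E_S\big[\1\{\tau_y(t)>k\}\,z(t-S_k)\big].
\end{gather*}
The positive linear operator $D_y$ acts as the derivative of $\Psi$. Call a random input $y$ \emph{tame} if $y$ and $\Psi(y+\kappa\rl)$ are $\Ot(\rl)$ for some constant $\kappa>0$.

\begin{lemma}\label{lem:psi}
Let $y$ and $y'$ be tame.
\begin{enumerate}[(a)]
\item $\Psi(y)$ is the only solution of \eqref{eq:fix} with $\|Q\|_2<\infty$.
\item $\tau_y=\Ot(1)$, and $z=\Ot(a)$ implies $D_yz=\Ot(a)$. For each power $p$ of $\log\lambda$ there is $N\lesssim1$ such that, if $z=\Ot(\lambda)$, the terms of $D_yz$ with $k\ge N$ have total $L^p$ norm at most $\lambda^{-2}$.
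\item $D_y(y'-y)\le\Psi(y')-\Psi(y)\le D_{y'}(y'-y)$. Hence, up to an error of $L^p$ norm at most $2\lambda^{-2}$,
\begin{equation}\label{eq:lip}
|X_{y'}-X_y|(t)\le\sum_{k\le N}\E_S|y'-y|(t-S_k).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tame}
The entry times $e$ are admissible. The input $y$ in \eqref{eq:input} and the inputs $\tilde y$ and $y^\circ$ are tame. Further, $Q=\Psi(y)$, and the number in system is $s+X_y$.
\end{lemma}

\subsubsection{Changes of the input that average out}
For $1\le d\le\rl$, call a process $\Delta$ \emph{$d$-oscillating} if
\[
\Delta=\Ot(\sqrt d)\qquad\text{and}\qquad\int_t^{t+\ell}\Delta(x)\,dx=\Ot\big(d\sqrt{\ell/\lambda}\big)\quad\text{for }1/\lambda\le\ell\le1 .
\]
Sums of two such processes, and their convolutions with $F$, are again $d$-oscillating. Moving the entry times produces a process of this kind.

\begin{lemma}\label{lem:noise}
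Let $e,e'$ be admissible for the same auxiliary data, with counting functions $K,K'$.
\begin{enumerate}[(a)]
\item $\|M_{e'}-M_e\|_p\le Cp\,(1+\|K'-K\|_p^{1/2})$ for $p\ge2$.
\item $M_{e'}-M_e$ is $d$-oscillating if $K'-K=\Ot(d)$ and
\begin{equation}\label{eq:Kreg}
K(t+\ell)-K(t)=\lambda\ell+\Ot(\sqrt{\lambda\ell})\quad\text{for }\ell\ge1/\lambda .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:reg}
\begin{enumerate}[(a)]
\item Let two queues have the same service times, tame inputs $y,y'$ and queue-lengths $Q=\Psi(y)$, $Q'=\Psi(y')$. If $m\ge1$, $(\Lambda'-s')-(\Lambda-s)=\Ot(m)$ and $A'-A=\Ot(m^2)$, then $X_{y'}-X_y$ and $Q'-Q$ are $\Ot(m)$.
\item The stationary queue satisfies \eqref{eq:Kreg}, and $X_y(t+\ell)-X_y(t)=\Ot(\sqrt{\lambda\ell})$ for $\ell\ge1/\lambda$.
\item The stationary queue satisfies $\PP(|X_y(t)|\le x)\lesssim x/\rl$ for $x\ge1$.
\end{enumerate}
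\end{lemma}

\begin{lemma}\label{lem:lin}
Let $y$ be the input of the stationary queue and let $y'$ be tame. Suppose that $y'-y=z+\Delta$, where $z=\Ot(\sqrt d)$ and $\Delta$ is $d$-oscillating. Then
\[
\E\big|\av{\Psi(y')-\Psi(y)-D_yz}\big|\lesssim d/\rl .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:psi}(c),
\[
0\le\Psi(y')-\Psi(y)-D_y(y'-y)\le(D_{y'}-D_y)(y'-y).
\]
By Lemma~\ref{lem:psi}(b), only terms with $k<N\lesssim1$ matter. Such a term on the right vanishes unless $|X_y|\le|X_{y'}-X_y|$ at one of the times $t-S_0,\dots,t-S_k$. Since $X_{y'}-X_y=\Ot(\sqrt d)$, Lemma~\ref{lem:reg}(c) shows that this has probability $\lesssim\sqrt{d/\lambda}$. By \eqref{eq:weight}, the right side has mean $\lesssim d/\rl$.

It remains to prove $\E|\av{D_y\Delta}|\lesssim d/\rl$. Fix $k<N$ and the walk, and put $J(t)=\1\{\tau_y(t)>k\}$ and $\Delta_k(t)=\Delta(t-S_k)$. Parts (b) and (c) of Lemma~\ref{lem:reg} give $\PP(J(t)\ne J(t'))\lesssim\sqrt\ell$ when $|t-t'|\le\ell$ and $\ell\ge1/\lambda$. Let $P_\ell$ average a function over the dyadic intervals of length $\ell$. Then
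\[
\E|J(t)-P_\ell J(t)|\lesssim\sqrt\ell,\qquad P_\ell\Delta_k=\Ot(d/\sqrt{\lambda\ell}).
\]
Take the dyadic $\ell_0\in[d/\lambda,2d/\lambda)$. Summing over dyadic $\ell$, we have
\[
\av{J\Delta_k}=\av{J}\av{\Delta_k}+\sum_{\ell_0\le\ell\le1/2}\av{(P_\ell J-P_{2\ell}J)P_\ell\Delta_k}+\av{(J-P_{\ell_0}J)\Delta_k}.
\]
By \eqref{eq:weight}, each of these $\OO(\log\lambda)$ terms has expected absolute value $\lesssim d/\rl$. For the last term we use $\Delta_k=\Ot(\sqrt d)$.
\end{proof}

The last ingredient couples $\tilde y$ with the Gaussian input.

\begin{lemma}\label{lem:gauss}
Let $\omega$ be a probability measure on $[-\lambda^4,1]$. On an extension of the probability space there are a two-sided standard Brownian motion $B$ and a centered Gaussian process $G$, independent of $B$, with the following properties. The process $Z(t)=c_a\int g(t-x)\,dB(x)+G(t)$ has covariance $R$, and, uniformly in $\omega$,
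\[
\sup_{-\lambda^4\le t\le1}\big|\hat A(t)-\hat A(0)-c_a\rl B(t)\big|=\Ot(1),\qquad\E\int|X_{\tilde y}-X_{y^\circ}|^2\,d\omega\lesssim1 .
\]
\end{lemma}

\subsubsection{The expected queue-length and the value of a server}
\begin{proof}[Proof of Proposition~\ref{prop:level}]
The counting functions of $e$ and $\tilde e$ both equal $A+\Ot(\rl)$. By Lemmas~\ref{lem:noise}(b) and \ref{lem:reg}(b), $\tilde y-y$ is $\rl$-oscillating. Lemma~\ref{lem:lin} with $z=0$ gives $\E|\av{Q-\Psi(\tilde y)}|\lesssim1$. Lemma~\ref{lem:gauss}, with $\omega$ uniform on $[0,1]$, then gives
\begin{equation}\label{eq:L1}
\E\big|\av{Q-\Psi(y^\circ)}\big|\lesssim1 .
\end{equation}
By stationarity, $\E\av{Q}=\E Q_\lambda(s)$ and $\E\av{\Psi(y^\circ)}=\rl\,q(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marg}]
\emph{Step 1: one more server.} Let the primed queue have the same customers and $s+1$ servers. Lemma~\ref{lem:reg}(a) gives $K'-K=\Ot(1)$. By Lemma~\ref{lem:noise}(b), $y'-y$ equals $-1$ plus a $1$-oscillating process. Lemma~\ref{lem:lin} yields
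\begin{equation}\label{eq:s1}
\E Q_\lambda(s+1)-\E Q_\lambda(s)=-\E\av{D_y1}+\Ot(1/\rl).
\end{equation}
The proof of Lemma~\ref{lem:q} shows that $q'(\sigma)=-\E\av{D_{y^\circ}1}$. To compare these expectations we split the constant function $1$ into a recent part $\chi$ and a remote part $1-\chi$.

Let $1\le T\le\lambda^{1/8}$, let $H(x)=\sum_{k\ge0}\PP(S_k\le x)$, and put
\[
\psi(t)=\big(H(t+T+1)-H(t+T)\big)\1\{t\le1\},\qquad\chi(t)=\int g(t-x)\psi(x)\,dx .
\]
The function $\psi$ vanishes outside $[-T-1,1]$. Since $H(x+1)-H(x)\le H(1)$, it is bounded by $C$ and has variation at most $C$ on each unit interval. The identity $\sum_k\E g(x-S_k)=\1\{x\ge0\}$ gives $\chi(t)=\min\{1,(t+T+1)^+\}$ for $t\le1$.

\emph{Step 2: resampling an interarrival time.} We use an exchangeable pair, as in \cite{St}. Label customers so that $a_0\le-T-1<a_1$. Then $u_i=\lambda(a_{i+1}-a_i)$, $i\ge1$, are i.i.d.\ and independent of $(a_j)_{j\le1}$. Let $n=\lceil2\lambda(T+2)\rceil$. The event $a_n\le1$ has probability at most $e^{-\lambda/C}$ and affects none of the estimates below. Define
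\[
W=\frac1{c_a^2\lambda}\sum_{i=1}^n\psi(a_i)(1-u_i).
\]

Fix $1\le i\le n$. Let the primed queue now have $s$ servers, with $u_i$ replaced by an independent copy $u_i'$. It has the same law as the original queue, and each $a_j$ with $j>i$ becomes $a_j-w$, where $w=(u_i-u_i')/\lambda=\Ot(1/\lambda)$. Applying \eqref{eq:arr} on dyadic ranges gives $\sup_{x\ge0}(A(t+x)-A(t-x))/(1+\lambda x)=\Ot(1)$. So only $\Ot(1)$ arrivals lie within $|w|$ of a given time. Hence $A'-A=\Ot(1)$ and, for $\ell\ge1/\lambda$,
\begin{align*}
\int_t^{t+\ell}(A'-A)(x)\,dx&=w\,\#\{j>i:t<a_j\le t+\ell\}+\Ot(1/\lambda)\\
&=\lambda w\int_t^{t+\ell}\1\{x\ge a_i\}\,dx+\Ot(\sqrt{\ell/\lambda}),
\end{align*}
where the second line uses \eqref{eq:arr}. Thus $A'-A-\lambda w\1_{[a_i,\infty)}$ is $1$-oscillating, and so is $\Lambda'-\Lambda-\lambda w\,g(\cdot-a_i)$. Lemma~\ref{lem:reg}(a) gives $K'-K=\Ot(1)$, so $M_{e'}-M_e$ is $1$-oscillating as well.

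Lemma~\ref{lem:lin} therefore applies with $d=1$ and $z=(u_i-u_i')g(\cdot-a_i)$. The variable $u_i'$ is independent of the original queue, and $a_i$ is unchanged. Using \eqref{eq:weight}, we get
\begin{align*}
\E\big[\av{Q}\psi(a_i)(1-u_i)\big]&=\E\big[\av{Q'-Q}\psi(a_i)(1-u_i')\big]\\
&=\E\big[(u_i-u_i')(1-u_i')\psi(a_i)\av{D_yg(\cdot-a_i)}\big]+\Ot(1/\rl)\\
&=c_a^2\,\E\big[\psi(a_i)\av{D_yg(\cdot-a_i)}\big]+\Ot(1/\rl).
\end{align*}
Integration by parts on each unit interval and \eqref{eq:arr} give $\lambda^{-1}\sum_{i=1}^n\psi(a_i)g(\cdot-a_i)=\chi+\Ot(T/\rl)$. Summing over $i$, we obtain
\begin{equation}\label{eq:s2}
\E\av{D_y\chi}=\E[\av{Q}W]+\Ot(T/\rl).
\end{equation}

\emph{Step 3: passing to the Gaussian input.} Use the coupling behind \eqref{eq:L1}, and put $W^\circ=(c_a\rl)^{-1}\int\psi\,dB$. The total variation of $\psi$ is at most $CT$, while $\max_{1\le i\le n}u_i$ and $\lambda(a_1+T+1)$ are $\Ot(1)$. Hence $\sum_{i=1}^n\psi(a_i)u_i=\lambda\int\psi\,dx+\Ot(T)$, and integration by parts gives
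\[
W=\frac1{c_a^2\lambda}\int\psi\,d\hat A+\Ot(T/\lambda)=W^\circ+\Ot(T/\lambda).
\]
Since $\av{Q}=\Ot(\rl)$ and $W^\circ=\Ot(\sqrt{T/\lambda})$, \eqref{eq:weight} and \eqref{eq:L1} imply
\[
\E[\av{Q}W]=\E[\av{\Psi(y^\circ)}W^\circ]+\Ot(T/\rl).
\]
By the Cameron--Martin formula, the expectation on the right is the derivative at $\theta=0$ of $\E\av{\Psi(y^\circ+\theta\chi)}$. By Lemma~\ref{lem:psi}(c), $\E\av{D_{y^\circ}\chi}$ is a subgradient of this function at $0$, so the two agree. With \eqref{eq:s2}, this proves
\begin{equation}\label{eq:s3}
\big|\E\av{D_y\chi}-\E\av{D_{y^\circ}\chi}\big|\lesssim T/\rl .
\end{equation}

\emph{Step 4: the remote part.} Take $N$ from Lemma~\ref{lem:psi}(b), large enough for both $y$ and $y^\circ$. Fix $t\in[0,1]$ and a walk with $S_N\le\lambda^4$. Apply Lemma~\ref{lem:gauss} with $\omega$ uniform on $t-S_0,\dots,t-S_N$. At these points $|X_{\tilde y}-X_{y^\circ}|\le\lambda^{1/4}$, except with probability $\lesssim\lambda^{-1/2}$. Also $X_y-X_{\tilde y}=\Ot(\lambda^{1/4})$ by \eqref{eq:lip}. Lemma~\ref{lem:reg}(c) now gives
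\[
\big|\PP(\tau_y(t)>k\mid S)-\PP(\tau_{y^\circ}(t)>k\mid S)\big|\lesssim\lambda^{-1/4},\qquad k<N .
\]
Because $0\le1-\chi(t-S_k)\le\1\{S_N>T\}$ and $\PP(S_N>\lambda^4)\le N\lambda^{-4}$, it follows that
\begin{equation}\label{eq:s4}
\big|\E\av{D_y(1-\chi)}-\E\av{D_{y^\circ}(1-\chi)}\big|\lesssim\lambda^{-1/4}\,\PP(S_N>T)+\lambda^{-1}.
\end{equation}

Finally, $\PP(S_N>T)\le Ng(T/N)\lesssim T^{-r}$. With $T=\lambda^{1/(4r+4)}$, the right side of \eqref{eq:s4} is $\lesssim T/\rl$. If $\E\exp(v^\gamma)<\infty$, the same is true when $T$ is a large power of $\log\lambda$. Combining \eqref{eq:s1}, \eqref{eq:s3} and \eqref{eq:s4} completes the proof.
\end{proof}

\section{Extensions}
\subsection{Service times with no moment beyond the first}
Theorem~\ref{thm:main} covers every service distribution for which \eqref{eq:opt} has a finite value. This follows from the familiar argument that $s$ long jobs can block all the servers.

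\begin{proposition}
If $\E Q_\lambda(s)<\infty$ for some $\lambda$ and $s$, then \eqref{eq:mom} holds.
\end{proposition}

\begin{proof}
Fix such $\lambda$ and $s$. For large $t$, with probability at least $1/2$, both $(-t,0]$ and $(0,t]$ contain at least $n=\lceil\lambda t/2\rceil$ arrivals. If $s$ of the last $n$ arrivals in $(-t,0]$ have service times above $2t$, then all arrivals in $(0,t]$ are still waiting at time $t$. Thus
\[
\E Q_\lambda(s)\ge\frac n2\binom ns g(2t)^s\big(1-g(2t)\big)^n .
\]
The last factor tends to one because $\E v<\infty$. Hence $g(t)=\OO(t^{-1-1/s})$, and \eqref{eq:mom} holds for $1<r<1+1/s$.
\end{proof}

\subsection{Application to a constraint on the mean wait}
\begin{proposition}
Fix $\sigma>0$. The smallest number of servers for which the mean steady-state wait is at most $q(\sigma)/\rl$ equals $\lambda+\sigma\rl+\OO(\log^C\lambda)$.
\end{proposition}

\begin{proof}
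By Little's law the constraint is $\E Q_\lambda(s)\le\rl\,q(\sigma)$. Since $q'(\sigma)<0$, Proposition~\ref{prop:level} shows that, for large $C$, it holds at $\lceil\lambda+\sigma\rl+\log^C\lambda\rceil$ and fails at $\lfloor\lambda+\sigma\rl-\log^C\lambda\rfloor$. The result follows because $\E Q_\lambda$ is non-increasing.
\end{proof}

\section{Conclusion}
The vanishing optimality gap of square-root staffing does not depend on exponential service times. It holds for every service distribution under which the cost can be finite, and the tolerance of $o(\lambda^{1/4})$ servers is exact.

Our bounds on the rate are probably not final. For the $M/M/s$ queue the gap is known to be $\OO(\lambda^{-1/2})$ without logarithms, and our argument does not recover this. For heavy tails we also lose a power of $\lambda$, which comes from the window $T$ in the proof of Proposition~\ref{prop:marg}. We do not know whether this loss is real. Interarrival times that are deterministic or lack an exponential moment are not covered. Neither are systems with abandonment, so the question of \cite{R} on $M/Ph/s+M$ queues is not settled here.

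\appendix
\section{Proofs of Lemmas~\ref{lem:psi} and \ref{lem:tame}}
We use two inequalities for martingale differences $d_i$ whose conditional variances sum to $V$. For $p\ge2$ \citep{Hi},
\begin{equation}\label{eq:ros}
\Big\|\sum_id_i\Big\|_p\le Cp\Big(\|V\|_{p/2}^{1/2}+\Big(\sum_i\E|d_i|^p\Big)^{1/p}\Big).
\end{equation}
If $|d_i|\le1$, then for $a,b>0$ \citep{Fr},
\begin{equation}\label{eq:fre}
\PP\Big(\sum_id_i>a,\ V\le b\Big)\le e^a\Big(\frac b{a+b}\Big)^{a+b}\le(1+a/b)^{-a/2}.
\end{equation}
Both extend to absolutely convergent sums over $i\in\mathbb{Z}$ by taking limits.

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Let $Q$ solve \eqref{eq:fix} with $\|Q\|_2<\infty$, and let $\tau$ be the first $k$ with $(y+F*Q)(t-S_k)\le0$. Let $f$ be any input with $\|f\|_2+\|\Psi(f)\|_2<\infty$. Iterating \eqref{eq:fix} and the inequality $\Psi(f)\ge f+F*\Psi(f)$ gives
\begin{equation}\label{eq:stop}
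Q(t)=\E_S\Big[\sum_{k<\tau\wedge n}y(t-S_k)+Q(t-S_n)\1\{\tau>n\}\Big],\qquad\Psi(f)(t)\ge\E_S\sum_{k<\tau\wedge n}f(t-S_k).
\end{equation}
Taking $f=y+\kappa\rl$ gives $\kappa\rl\,\E(\tau\wedge n)\le\|\Psi(f)\|_2+\|Q\|_2$. So $\tau$ is finite, and the remainder in the first identity tends to zero in $L^1$. Taking $f=y$ now gives $Q\le\Psi(y)$, and (a) follows by minimality.

Taking $f=y+\kappa\rl$ again gives $\Theta:=\E_S\tau_y\le\Psi(f)/(\kappa\rl)=\Ot(1)$. We have $\Theta=\1\{X_y>0\}(1+F*\Theta)$. Hence $F*\Theta\le(1-1/m)\Theta$ wherever $X_y>0$ and $\Theta\le m$. Since $\Theta(t-S_k)\ge1$ on $\{\tau_y(t)>k\}$, iteration yields, for $k\ge1$,
\[
\PP\big(\tau_y(t)>k,\ \Theta(t-S_j)\le m\text{ for all }j<k\big)\le m(1-1/m)^k .
\]
With $m=\sqrt k$ we get $\PP(\tau_y(t)>k)\le\sqrt k\,e^{-\sqrt k}+k(\|\Theta\|_p/\sqrt k)^p$ for all $p\ge1$. Thus $\tau_y=\Ot(1)$.

By the H\"older and Markov inequalities, the $k$th term of $D_yz$ has $L^p$ norm at most $\|z\|_{2p}\min\{1,\|\tau_y\|_{2pj}/k\}^j$ for any $j\ge1$. Taking $j=\log^2\lambda$ and $N=1+\lceil3\|\tau_y\|_{2pj}\rceil$ proves (b). Finally, \eqref{eq:stop} with $f=y'$ and $n\to\infty$ gives the first inequality in (c). The second follows by symmetry, and \eqref{eq:lip} follows from (b).
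\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
Let $\kappa=\sigma_0/3$, $\alpha=\min\{r-1,1/2\}$ and $\rho(x)=(1+|x|)^{-\alpha}$. By \eqref{eq:mom}, $R(x)$ and $\sum_{j\ge0}g(|x|+j)$ are at most $C\rho(x)$.

\emph{Service noise.} Let $M=M_e$ for an admissible $e$, and put $Y_n=\sum_{k<n}M(t-S_k)$. Given the walk, $Y_n$ is a sum over customers of martingale differences bounded by $n$. Their conditional variances sum to
\[
V_n\le\sum_{j,k<n}\sum_i\1\{e_i\le t-(S_j\vee S_k)\}\,g\big(t-(S_j\wedge S_k)-e_i\big).
\]
Group the $e_i$ into unit intervals and use $\PP(S_k<k/2)\le e^{-k/C}$. This gives
\[
\|V_n\|_p\le Cp\lambda\sum_{j,k<n}\|\rho(S_j-S_k)\|_p\le Cp^2\lambda n^{2-\alpha}.
\]
By \eqref{eq:ros} with $n=1$ we have $M=\Ot(\rl)$, so $Y_n=\Ot(n\rl)$. Apply \eqref{eq:fre} to $Y_n/n$ on the event $V_n\le\lambda n^{2-\alpha/2}$, and Markov's inequality to its complement. For $1\le p\le\kappa\rl/2$,
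\[
\PP(Y_n>\kappa n\rl)\le\big(1+\kappa n^{\alpha/2}/\rl\big)^{-\kappa\rl/2}+(Cp^2n^{-\alpha/2})^p\le(Cp^2n^{-\alpha/2})^p,
\]
where we used $(1+x/m)^m\ge(x/p)^p$ for $m\ge p$. The final bound also holds for $M=\rl Z$. In that case $V_n$ is the variance of $Y_n$ given the walk, and the Gaussian tail bound replaces \eqref{eq:fre}.

Using this bound with $12p/\alpha$ in place of $p$, H\"older's inequality gives $(Y_n-\kappa n\rl)^+=\Ot(\rl/n^2)$. Induction on the iterates defining $\Psi$ shows that $\Psi(M-\kappa\rl)(t)\le\E_S\sup_{n\ge0}(Y_n-\kappa n\rl)$. Hence $\Psi(M-\kappa\rl)=\Ot(\rl)$. In particular, $y^\circ$ is tame.

\emph{Arrival noise.} By \eqref{eq:arr}, $\Lambda-\lambda=\hat A-F*\hat A=\Ot(\rl)$. Put
\[
U(t)=\sup_{x\ge0}\big(\hat A(t)-\hat A(t-x)-\kappa\rl\,x\big).
\]
Then $U\ge(\Lambda-\lambda-\kappa\rl+F*U)^+$, so $\Psi(\Lambda-\lambda-\kappa\rl)\le U$. By \eqref{eq:arr} and the inequality $(z-a)^+\le|z|^3/a^2$, the range $2^k\le x\le2^{k+1}$ contributes $\Ot(2^{-k/2}\rl)$ to $U$. The range $x\le1$ contributes $\Ot(\rl)$. Thus $U=\Ot(\rl)$. As $\Psi$ is monotone and subadditive, $\Lambda+M_e-s$ is tame for every admissible $e$. This covers $\tilde y$.

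\emph{The queue.} First admit only customers $i>-L$. Then $e_i^L$ is the maximum of $a_i$ and the $s$th largest of the earlier departure times $e_j^L+v_j$, if there are that many. By induction, $e_i^L$ is non-decreasing in $i$ and $L$ and non-increasing in $s$. It depends only on the arrivals and on $(v_j)_{j<i}$.

Among the customers entering service in a given interval of length $1/2$, at most $s$ have $v_i>1/2$. Put $\beta=-\log\E\exp(-\1\{v>1/2\})>0$. The product of $\exp(\beta-\1\{v_i>1/2\})$ over these customers has mean at most one, by the martingale property. Their number $n$ therefore satisfies $\E\exp(\beta n)\le\exp(s)$. So $e^L$ is admissible, uniformly in $L$.

The queue-length $Q^L$ solves \eqref{eq:fix} for an input $y^L\le\Lambda+M_{e^L}-s$. Iterating gives $Q^L(t)\le\Psi(y^L)(t)+\E_SQ^L(t-S_k)$, and the last term tends to zero because $Q^L$ vanishes in the remote past. Thus $Q^L=\Ot(\rl)$ uniformly in $L$. By monotone convergence $Q=\Ot(\rl)$, and in particular the limits $e_i$ are finite. They are admissible by the same counting argument. Hence $y$ is tame, and Lemma~\ref{lem:psi}(a) gives $Q=\Psi(y)$.
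\end{proof}

\section{Proof of Lemma~\ref{lem:q}}
Write $X_\sigma,\tau_\sigma,\Theta_\sigma$ for the objects attached to the input $Z-\sigma$, with $\tau_\sigma$ evaluated at time $0$. By homogeneity and Lemmas~\ref{lem:psi} and \ref{lem:tame}, they have moments of all orders. They are non-decreasing in $Z$ and non-increasing in $\sigma$. Put $\bar\tau(\sigma)=\E\tau_\sigma$. For $\delta>0$, Lemma~\ref{lem:psi}(c) gives
\begin{equation}\label{eq:sub}
\delta\,\bar\tau(\sigma+\delta)\le q(\sigma)-q(\sigma+\delta)\le\delta\,\bar\tau(\sigma).
\end{equation}

Fix $t$ and write $Z=Z'+\zeta R(\cdot-t)/\sqrt{R(0)}$, where $\zeta$ is standard normal and independent of $Z'$. Recall that $R\ge0$. Given $Z'$, the variable $X_\sigma(t)$ is therefore a finite convex function of $\zeta$ with slope at least $\sqrt{R(0)}$, and an event $E$ that is increasing in $Z$ is a half-line in $\zeta$. The normal density $\phi$ satisfies $\sup_{x\ge z}\phi(x)\le C\,\PP(\zeta>z)^{1/2}$. By Jensen's inequality, for all $x$ and $\sigma$,
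\begin{equation}\label{eq:anti}
\PP\big(x<X_\sigma(t)\le x+\delta,\ E\big)\le C\delta\,\PP(E)^{1/2}.
\end{equation}

If $X_\sigma(t)>0\ge X_{\sigma+\delta}(t)$, then $0<X_\sigma(t)\le\delta\,\Theta_\sigma(t)$ by Lemma~\ref{lem:psi}(c). Conditioning on the walk and using \eqref{eq:anti}, we get
\begin{align*}
\bar\tau(\sigma)-\bar\tau(\sigma+\delta)&\le\sum_{k,i\ge0}\sum_{j\le k}\PP\big(i\delta<X_\sigma(-S_j)\le(i+1)\delta,\ \Theta_\sigma(-S_j)>i,\ \tau_\sigma>k\big)\\
&\le C\delta\sum_{k,i\ge0}(k+1)\,\PP(\Theta_\sigma(0)>i)^{1/4}\,\PP(\tau_\sigma>k)^{1/4}\le C\delta,
\end{align*}
uniformly for $\sigma\ge\sigma_0$. With \eqref{eq:sub}, this shows that $q'=-\bar\tau$ and that $q'$ is locally Lipschitz.

Next, $X_{\sigma+\delta}\le X_\sigma-\delta$ implies
\[
\bar\tau(\sigma)-\bar\tau(\sigma+\delta)\ge\PP(0<X_\sigma(0)\le\delta),\qquad\bar\tau(\sigma-\delta)-\bar\tau(\sigma)\ge\PP(-\delta<X_\sigma(0)\le0).
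\]
Given $Z'$, the increasing function $\zeta\mapsto X_\sigma(0)$ has a zero and is Lipschitz near it. By Fatou's lemma, both probabilities are at least $\delta/C_\sigma$ for small $\delta$. So $q'$ is strictly increasing and negative.

Since $q\ge0$, we have $q'(\sigma)\to0$ as $\sigma\to\infty$. Since $\E X_\sigma(0)=q(\sigma)-\sigma$, we have $\E X_\sigma(0)^-=\sigma$. Markov's inequality and \eqref{eq:anti} then give $\PP(X_\sigma(0)\le0)\le C\sqrt\sigma$. Hence $\PP(\tau_\sigma\le k)\le C(k+1)\sqrt\sigma$, and $q'(0+)=-\infty$. Therefore $\hat\pi'=c+hq'$ has a unique zero $\sigma^\star$, and the upper and lower bounds above, taken at $\sigma^\star$, complete the proof. \qed

\section{Proofs of Lemmas~\ref{lem:noise} and \ref{lem:reg}}
\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $I_i=[e_i\wedge e_i',e_i\vee e_i')$. Exactly $|K'-K|(t)$ of these intervals contain $t$. Up to sign, the $i$th term of $(M_{e'}-M_e)(t)$ is $\1\{t-v_i\in I_i\}$ minus its conditional mean. These means sum to $F*|K'-K|(t)$, so \eqref{eq:ros} gives (a).

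For (b), let $w(t)$ be the largest length of an $I_i$ containing $t$, or zero if there is none. If $w(t)>2\ell$, some $I_i$ contains $[x,x+\ell]$ with $x=t$ or $x=t-\ell$. Then either $K(x)\ge i>K'(x+\ell)$ or $K'(x)\ge i>K(x+\ell)$. In both cases
\[
K(x+\ell)-K(x)\le|K'-K|(x)+|K'-K|(x+\ell).
\]
Take $\ell=zd/\lambda$ with $z\ge1$. By \eqref{eq:Kreg}, this inequality requires a variable that is $\Ot(d\sqrt z)$ to be at least $zd$. So $\PP(w(t)>2zd/\lambda)\le(z^{-1/2}\log^C\lambda)^p$ for each power $p$ of $\log\lambda$, and $w=\Ot(d/\lambda)$.

Now let $1/\lambda\le\ell\le1$. Up to sign, the $i$th term of $\int_t^{t+\ell}(M_{e'}-M_e)\,dx$ is $Y_i=\int_t^{t+\ell}\1\{x-v_i\in I_i\}\,dx$ minus its conditional mean. Let $\E_i$ average over $v_i$ with $I_i$ held fixed. As $Y_i\le|I_i|$,
\[
\sum_i\E_iY_i^m\le\int_t^{t+\ell}F*\big(w^{m-1}|K'-K|\big)(x)\,dx .
\]
For $m=2$ this is $\Ot(\ell d^2/\lambda)$. For $m=p\ge\log\lambda$ it gives $(\sum_i\E Y_i^p)^{1/p}\lesssim d/\lambda\le d\sqrt{\ell/\lambda}$. Inequality \eqref{eq:ros} and part (a) now prove (b).
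\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
(a) Let $x=\|X_{y'}-X_y\|_p$, which is finite. Since $|K'-K|\le|A'-A|+|X_{y'}-X_y|$, \eqref{eq:lip} and Lemma~\ref{lem:noise}(a) give $x\lesssim m+(m^2+x)^{1/2}$. Hence $x\lesssim m$.

(b) Apply (a) to the arrival times $a_i'=a_i-\ell$, for which $y'=y(\cdot+\ell)$. By \eqref{eq:arr}, the hypotheses hold with $m=\sqrt{\lambda\ell}$. Then \eqref{eq:Kreg} follows from $K=A-Q$.

(c) As $X_y$ is stationary and integer-valued, it suffices to prove $\PP(X_y(0)=k)\lesssim1/\rl$ uniformly in $k$. We use a chain argument of Littlewood--Offord type. Only times $t\le0$ are considered. Part (a) and Lemmas~\ref{lem:psi} and \ref{lem:noise}(a) remain valid on this half-line, because their proofs only look backward in time.

Apply \eqref{eq:kmt} with $t_0=-1$ and $L=1$, and label customers so that $A(-1)=0$. Write the arrivals after $-1$ as a measurable function of the earlier arrivals, of $B$ on $[0,1]$, and of an independent uniform variable. For $0\le\theta\le\rl/\log\lambda$, let the superscript $\theta$ denote the queue obtained on replacing $B(x)$ by $B(x)+\theta x/(c_a\rl)$. The corresponding likelihood ratio is
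\[
\exp\big(\theta B(1)/(c_a\rl)-\theta^2/(2c_a^2\lambda)\big).
\]
It is bounded in $L^2$. So $y^\theta$ is tame, and the error in \eqref{eq:kmt} is still $\Ot(1)$ for the shifted Brownian motion. The ratio exceeds $1/2$ with probability at least $1-1/\lambda$, so
\begin{equation}\label{eq:lr}
\PP(X^0(0)=k)\le2\,\PP(X^\theta(0)=k)+1/\lambda .
\end{equation}

For $m\ge1$ we have $A^{\theta+m}(t)-A^\theta(t)=m(1+t)^++\Ot(1)$. Thus $\Lambda^{\theta+m}-\Lambda^\theta=mf+\Ot(1)$, where $f(t)=\int_0^{(1+t)^+}g(x)\,dx\ge0$ and $f(0)>0$. By (a), $K^{\theta+m}-K^\theta=\Ot(m)$. Lemma~\ref{lem:noise}(a) then gives $y^{\theta+m}-y^\theta=mf+\Ot(\sqrt m)$. By Lemma~\ref{lem:psi}(b,c) and the positivity of $D_{y^\theta}$,
\[
X^{\theta+m}(0)-X^\theta(0)\ge mf(0)+\Ot(\sqrt m),
\]
uniformly in $\theta$ and $m$. Let $m$ be a large enough power of $\log\lambda$. With probability at least $1-1/\lambda$, the values $X^{jm}(0)$, $0\le j\le\rl/(m\log\lambda)$, are then strictly increasing. Hence $\sum_j\PP(X^{jm}(0)=k)\le2$. Averaging \eqref{eq:lr} over $\theta=jm$ proves (c).
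\end{proof}

\section{Proof of Lemma~\ref{lem:gauss}}
We first couple a sum of independent terms, using the martingale embedding method of \cite{EMZ}. Inequality \eqref{eq:bures} is a form of the known bound on the Bures distance by the Bures $\chi^2$-divergence \citep[see][]{FO}.

\begin{lemma}\label{lem:embed}
Let $m\ge2$, let $U_1,\dots,U_m$ be independent real random variables, independent of the service times, and let $\omega$ be any probability measure on $\mathbb{R}$. Then $Y=\sum_{i=1}^m\xi_i(\cdot-U_i)$ can be coupled with a centered Gaussian process $Y^\circ$ of the same covariance so that $\E\int|Y-Y^\circ|^2d\omega\le C\log^3m$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Write $v_i=F^{-1}(\Phi(\beta_i(1)))$, where the $\beta_i$ are independent Brownian motions and $\Phi$ is the normal distribution function. By It\^o's formula,
\[
Y=\sum_i\int_0^1\frac{x_i(\theta)}{\sqrt{1-\theta}}\,d\beta_i(\theta),\qquad x_i(\theta)(t)=\phi\Big(\frac{\Phi^{-1}(F(t-U_i))-\beta_i(\theta)}{\sqrt{1-\theta}}\Big),
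\]
with $\phi(\pm\infty)=0$. As a function of $t$, $x_i(\theta)$ is bounded by $\phi(0)$ and has total variation at most $2\phi(0)$. Compose with the quantile function of $\omega$ and expand in the cosine basis of $L^2[0,1]$. This embeds $L^2(\omega)$ isometrically in $\ell^2$, and the $k$th coordinate of $x_i(\theta)$ has absolute value at most $1/k$ for $k\ge1$.

We make three changes, each of which has the same mean-square cost for $Y$ and for its Gaussian counterpart. First, stop the integral at $1-m^{-2}$. This costs $\OO(1)$, since $\E|x_i(\theta)|^2\le C\sqrt{1-\theta}$ for $\theta\ge1/2$. Second, keep only the first $m$ coordinates, at cost $\OO(\log m)$. Third, add the integral of $(m(1-\theta))^{-1/2}$ against an independent Brownian motion in $\mathbb{R}^m$, again at cost $\OO(\log m)$.

The result is the final value of a continuous martingale with covariance rate $\Gamma/(1-\theta)$, where $\Gamma=I/m+\sum_ix_i(\theta)x_i(\theta)^{\mathsf T}$. Let $\Sigma=\E\Gamma$, and let $I+H$ be the positive definite solution of $(I+H)\Sigma(I+H)=\Gamma$. By L\'evy's characterization, the martingale equals $\int(I+H)\Sigma^{1/2}(1-\theta)^{-1/2}d\beta$ for a Brownian motion $\beta$ in $\mathbb{R}^m$. Deleting $H$ gives a Gaussian vector of the same covariance, at mean-square distance $\int_0^{1-m^{-2}}\E\tr(\Sigma H^2)\,d\theta/(1-\theta)$. It therefore suffices to prove $\E\tr(\Sigma H^2)\le C\log^2m$ for each $\theta$.

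Since $H\ge-I$, we have
\[
\tr\big((\Gamma-\Sigma)H\big)=2\tr(\Sigma H^2)+\tr(\Sigma H^3)\ge\tr(\Sigma H^2).
\]
In an eigenbasis of $\Sigma$ with eigenvalues $\mu_j$, $\tr(\Sigma H^2)=\frac12\sum_{j,k}(\mu_j+\mu_k)H_{jk}^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bures}
\tr(\Sigma H^2)\le2\sum_{j,k}\frac{(\Gamma-\Sigma)_{jk}^2}{\mu_j+\mu_k}.
\end{equation}
Let $\nu$ be the sum of the laws of the $x_i(\theta)$, let $\Sigma_0=\int xx^{\mathsf T}d\nu$, and put $f_t(x)=x^{\mathsf T}(I+t\Sigma_0)^{-1}x\le2$. By independence, $\E(\Gamma-\Sigma)_{jk}^2\le\int x_j^2x_k^2\,d\nu$ in this basis. Hence
\begin{equation}\label{eq:heat}
\E\tr(\Sigma H^2)\le2\int_0^\infty\!\!\int(x^{\mathsf T}e^{-t\Sigma}x)^2\,d\nu\,dt\le2\int_0^\infty e^{-2t/m}\int f_t^2\,d\nu\,dt .
\end{equation}

Let $E=\{f_t>z\}$, $w=\nu(E)$ and $\Sigma_E=\int_Exx^{\mathsf T}d\nu\le\Sigma_0$. By the bound on the cosine coordinates, the eigenvalues of $\Sigma_E$ other than the $k$ largest sum to at most $2w/(k+1)$. So, for every integer $k\ge0$,
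\[
wz\le\tr\big(\Sigma_E(I+t\Sigma_0)^{-1}\big)\le\tr\big(\Sigma_E(I+t\Sigma_E)^{-1}\big)\le\frac kt+\frac{2w}{k+1}.
\]
Taking $k=\lfloor\sqrt{wt}\rfloor$ gives $w\le9/(tz^2)$. Also $w\le m$. Integrating over $0<z\le2$ yields $\int f_t^2d\nu\le Ct^{-1}\log(1+mt)$, so the right side of \eqref{eq:heat} is at most $C\log^2m$.
\end{proof}

We now prove Lemma~\ref{lem:gauss}. Take $N$ from \eqref{eq:lip}. Draw $t$ from $\omega$ and $k$ uniformly from $\{0,\dots,N\}$, and let $\omega'$ be the law of $t-S_k$ given $S_N\le\lambda^4$. The excluded event has probability at most $N\lambda^{-4}$, and both inputs are $\Ot(\rl)$. By \eqref{eq:lip}, it suffices to arrange $\E\int|\tilde y-y^\circ|^2d\omega'\lesssim1$. Note that $\omega'$ is supported on $[-2\lambda^4,1]$.

Let $L=\lceil\lambda^{5/\alpha}\rceil$, with $\alpha$ as in the proof of Lemma~\ref{lem:tame}. Obtain $B$ from \eqref{eq:kmt} on $[-L,1]$, recenter it so that $B(0)=0$, and extend it independently to $\mathbb{R}$. We have $\Lambda-\lambda=\hat A-F*\hat A$ and $\int g(\cdot-x)\,dB(x)=B-F*B$. In both expressions, steps of $F$ longer than $L/2$ contribute at most $C\rl\,\E[\sqrt v\,;v>L/2]=\OO(1)$ in $L^2$. Hence $\Lambda(t)-\lambda-c_a\rl\int g(t-x)\,dB(x)$ has $L^2$ norm $\lesssim1$ on the support of $\omega'$.

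Let $G_j$, $j\in\mathbb{Z}$, be independent centered Gaussian processes, where $G_j$ has the covariance of $\xi_1(\cdot-U)$ for $U$ uniform on $(j,j+1]$. Then $G=\sum_jG_j$ has covariance $\int_0^\infty F(x)g(x+|t|)\,dx$, as required. Put $n_j=A(j+1)-A(j)$. Given $A$ and $B$, the process $M_{\tilde e}$ is a sum of independent terms, $n_j$ of which are of type $j$. On the support of $\omega'$, types $j\ge1$ vanish, and types $j<-L$ contribute variance at most $C\lambda L^{-\alpha}=\OO(1)$ to $M_{\tilde e}$ and to $\rl\,G$.

Apply Lemma~\ref{lem:embed} conditionally to the remaining terms. (If there are fewer than two, any coupling will do.) Their number has mean $\lambda(L+1)$, so we obtain a coupling with $\sum_{-L\le j\le0}\sqrt{n_j}\,G_j$ whose mean-square error in $L^2(\omega')$ is $\lesssim1$. The conditional law of $(G_j)$ does not depend on $A$ or $B$, so $(G_j)$ is independent of them. Finally, $\E(\sqrt{n_j}-\rl)^2\le C$ by \eqref{eq:arr}. Replacing each $\sqrt{n_j}$ by $\rl$ therefore costs at most $C\sum_j\operatorname{Var}G_j(t)\le C$ in mean square. \qed

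\end{document}
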